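\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\QA}{\mathfrak{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\V}{\Vert\cdot\Vert}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\Ave}{Ave}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{facts}[thm]{Facts}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Chains of closed ideals from averaged traces]{Chains of closed ideals of compact operators from averaged traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

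\begin{document}

\begin{abstract}
We give a short and elementary proof of the following theorem of Wirzenius: for $2<p<\infty$ there is a closed subspace $X\subset c_0$ such that $\K(X)/\A(X)$ has two incomparable infinite chains of nilpotent closed ideals, and such that the analogous quotient algebras of the quasi $p$-nuclear operators $\QN_p$ and the Sinha-Karn $p$-compact operators $\SK_p$ each have an infinite chain of closed ideals. The proof consists of three estimates of an averaged trace on explicit sequence spaces, and it does not presuppose a counterexample to the approximation problem. It also shows that one space $X$ serves for all $p$, and that the chains can be taken to have the cardinality of the continuum.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $X$ be a real or complex Banach space, and write $\F(X)$, $\A(X)$, $\K(X)$ and $\mathcal L(X)$ for the finite-rank, approximable, compact and bounded operators on $X$. Each Banach operator ideal $\I$ gives a Banach algebra $\QA_X^\I=\I(X)/\overline{\F(X)}^{\V_\I}$, the basic case being the compact-by-approximable algebra $\QA_X=\K(X)/\A(X)$. The first non-trivial closed ideals of algebras $\QA_X$ were found by Tylli and Wirzenius \cite{TW22}. The main theorem of Wirzenius's subsequent paper \cite[Theorem 5.7]{W} provides, for each $2<p<\infty$, a closed subspace $X\subset c_0$ with two incomparable infinite chains of closed ideals between $\A(X)$ and $\K(X)$. One chain lies in the closure of the quasi $p$-nuclear operators $\QN_p(X)$, and the other in the closure of the Sinha-Karn $p$-compact operators $\SK_p(X)$. The purpose of this note is to give a simpler proof of that theorem, which is stated in full as Theorem \ref{main}.

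The chains in \cite{W} consist of powers $\QN_s(X)^n$ and $\SK_s(X)^n$ for suitably matched $s$ and $n$. They are shown to be strictly decreasing by extending a factorisation of Davie's matrix due to Reinov \cite{Reinov82}. Their incomparability rests on factorisation theorems for $\QN_p$ and $\SK_p$, on the duality of the associated approximation properties, and on the Kwapie\'n-Maurey-John theorem on operators from type 2 to cotype 2 spaces. A further space from \cite{TW22} is needed to separate the chains from $\K(X)$.

None of these ingredients is used here. Our chains consist of the ideals $\QN_q(X)$ and $\SK_q(X)$ themselves, and every strict inclusion and every incomparability comes from one statement: for $2\le s<q$ there is a quasi $q$-nuclear operator which is not a uniform limit of operators from $\QN_s+\SK_t$ for any $t<\infty$. In Section \ref{section3} we prove this from scratch for a formal identity between two weighted sequence spaces, with Khintchine's inequality as the only tool. In Section \ref{section4} we transfer this operator and its adjoint to a subspace of $c_0$ and read off the theorem. Section \ref{section2} contains the standard facts that we need, and Section \ref{section5} records two by-products.

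Several of the ideas have earlier sources. Telescoping averaged traces go back to Enflo \cite{E}. Lemma \ref{vectors} is an explicit substitute for the random construction of Davie \cite{Da73} (see also \cite[Section 2.d]{LT77}, and \cite{CS} for a recent random construction of a similar kind). Transversal partitions were used for the approximation problem by Szankowski \cite{Sza78}, and our orthonormal bases are a variant of the mutually unbiased bases of Wocjan and Beth \cite{WB}. Using diagonal weights to produce quasi $p$-nuclear operators is Reinov's idea \cite{Reinov82}. The passage to $c_0$ through Terzio\u{g}lu's theorem follows \cite{TW22,W}, and nilpotency is deduced from a multiplication theorem as in \cite{W}. The simplification comes from estimating the averaged traces directly on $\QN_s$ and $\SK_t$, rather than on the finite-rank operators alone.

\section{Preliminary results}\label{section2}

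A bar without a superscript denotes closure in the operator norm. Let $2\le p<\infty$ and $1/p+1/p'=1$. An operator $T\in\mathcal L(X,Y)$ belongs to $\QN_p(X,Y)$ if there are $x_j^*\in X^*$ with $\sum_j\|x_j^*\|^p<\infty$ and
\begin{equation}\label{QN}
\|Tx\|^p\le\sum_j|x_j^*(x)|^p,\qquad x\in X.
\end{equation}
It belongs to $\SK_p(X,Y)$ if there are $y_j\in Y$ with $\sum_j\|y_j\|^p<\infty$ such that $T$ maps the unit ball of $X$ into $\{\sum_j\lambda_jy_j\mid \sum_j|\lambda_j|^{p'}\le1\}$. This set is compact and absolutely convex, so by the Hahn-Banach theorem the inclusion is equivalent to
\begin{equation}\label{SK}
\|T^*y^*\|^p\le\sum_j|y^*(y_j)|^p,\qquad y^*\in Y^*.
\end{equation}
Both classes are Banach operator ideals contained in $\K$, and both increase with $p$, see \cite{PP69,SK02,DPS10}. By \eqref{QN} and \eqref{SK}, the adjoint of an operator in $\SK_p$ lies in $\QN_p$, and for reflexive $X$ and $Y$ we have
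\begin{equation}\label{duality}
T\in\SK_p\iff T^*\in\QN_p,\qquad T\in\QN_p\iff T^*\in\SK_p.
\end{equation}

We quote three classical results. The last one is needed only for nilpotency.

\begin{facts}\label{facts}
(i) (Khintchine, see \cite[1.10]{DJT95}.) For $2\le t<\infty$ there is a constant $C_t$ such that $\E|\sum_i\varepsilon_i\alpha_i|^t\le C_t(\sum_i|\alpha_i|^2)^{t/2}$ for all finite scalar sequences $(\alpha_i)$, where the $\varepsilon_i$ are independent uniformly distributed signs.

(ii) (Terzio\u{g}lu \cite{T71}.) Every compact operator factors through a closed subspace of $c_0$.

(iii) (Pietsch, see \cite[2.22 and 2.16]{DJT95}.) If $1/r=1/p+1/q\le1$, then the product of a $p$-summing and a $q$-summing operator is $r$-summing. Every $2$-summing operator factors through a Hilbert space.
\end{facts}

\begin{lem}\label{nilpotent}
Let $2\le p<\infty$ and let $\I$ be $\QN_p$ or $\SK_p$. Then $\overline{\I(X)}/\A(X)$ is nilpotent for every Banach space $X$.
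\end{lem}

\begin{proof}
Fix an integer $m\ge p/2$, and let $R$ be a product of $m$ operators from $\I(X)$. By \eqref{QN}, the operators in $\QN_p\subset\QN_{2m}$ are $2m$-summing. Hence $R$ or $R^*$ is $2$-summing, and in either case $R^{**}$ factors through a Hilbert space. Restricting to $X$ and to the closure of its image in that space, we obtain a factorisation $R=BA$ through a Hilbert space. If $T\in\I(X)$, then $TB$ is a compact operator defined on a Hilbert space, so it is approximable, and $TR\in\A(X)$. By continuity, all products of $m+1$ operators from $\overline{\I(X)}$ lie in $\A(X)$.
\end{proof}

\section{Averaged traces of quasi \texorpdfstring{$p$}{p}-nuclear and Sinha-Karn \texorpdfstring{$p$}{p}-compact operators}\label{section3}

For $k\in\mathbb N$ let $\Omega_k=(\mathbb Z/2^k\mathbb Z)^2$, a set with $4^k$ points. Let $H$ be the space of finitely supported scalar functions on the disjoint union of the sets $\Omega_k$, with unit vectors $e_\omega$, Euclidean norm $|\cdot|_2$ and bilinear pairing $\langle x,y\rangle=\sum_\omega x(\omega)y(\omega)$. We identify the tensor $u\otimes v\in H\otimes H$ with the operator $x\mapsto\langle x,u\rangle v$. Thus $P_k=\sum_{\omega\in\Omega_k}e_\omega\otimes e_\omega$ is the projection onto the space $H_k$ of functions supported in $\Omega_k$.

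A \emph{line of slope} $c\in\mathbb Z$ in $\Omega_k$ is a set of the form $\{(i,j)\mid j=ci+h\}$. The lines of slope $c$ partition $\Omega_k$ into sets of $2^k$ points. Two lines of slopes $c\ne c'$ have at most $|c-c'|$ common points, since a congruence $(c-c')i\equiv h \pmod{2^k}$ has at most that many solutions. On each line of slope $c$ we place the rows of the Walsh matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes k}$, multiplied by $2^{-k/2}$. This gives a real orthonormal basis $\mathcal B_{k,c}$ of $H_k$.

Each choice of a sign and of $\delta\in\{0,1\}^2$ defines an isometry
\[H_k\to H_{k+1},\qquad e_\omega\mapsto\pm e_{2\omega+\delta}.\]
Note that $\omega\mapsto2\omega+\delta$ maps every line in $\Omega_k$ into a line of the same slope in $\Omega_{k+1}$. We label these eight isometries, in any order, as $W_{k,c}$, where $c$ runs through $1,\dots,8$ if $k$ is odd and through $9,\dots,16$ if $k$ is even. Let $\Gamma_k$ be the set of the $8\cdot4^k$ triples $\gamma=(k,c,w)$ with $c$ in this range and $w\in\mathcal B_{k,c}$, and put
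\[w_\gamma=w,\qquad u_\gamma=w+W_{k,c}w,\qquad v_\gamma=w-W_{k,c}w.\]
The vectors $w_\gamma$, $\gamma\in\Gamma_k$, make up eight orthonormal bases of $H_k$, and $|u_\gamma|_2=\sqrt2$.

\begin{lem}\label{vectors}
The following hold for all $k,l\in\mathbb N$.
\begin{enumerate}[(i)]
\item $|\langle v_\gamma,u_\eta\rangle|\le60\cdot2^{-k}$ for $\gamma\in\Gamma_k$ and $\eta\in\Gamma_l$.
\item $\sum_{\gamma\in\Gamma_k}u_\gamma\otimes w_\gamma=8P_k$ and $\sum_{\gamma\in\Gamma_k}u_\gamma\otimes v_\gamma=8P_k-2P_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\gamma=(k,c,w)$ and $\eta=(l,c',w')$. We may assume that $|k-l|\le1$, as otherwise the supports are disjoint. If $c=c'$, then $k=l$ by parity, and with $W=W_{k,c}$ we get
\[\langle v_\gamma,u_\eta\rangle=\langle w,w'\rangle-\langle Ww,Ww'\rangle=0.\]
Suppose that $c\ne c'$. The support of $v_\gamma$ is contained in two lines of slope $c$, one in $\Omega_k$ and one in $\Omega_{k+1}$, and similarly for $u_\eta$. So the supports share at most $2\cdot15$ points, each of which contributes $\pm2^{-(k+l)/2}$ to the pairing.

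(ii) Let $\theta\in\{0,1\}$. The sum $\sum_w(w+W_{k,c}w)\otimes(w-\theta W_{k,c}w)$ over a real orthonormal basis of $H_k$ depends only on $\sum_ww\otimes w=P_k$, so it may be computed in the basis $(e_\omega)$. Summing also over $c$, we obtain
\[\sum_{\omega\in\Omega_k}\ \sum_{\delta\in\{0,1\}^2}\ \sum_\pm(e_\omega\pm e_{2\omega+\delta})\otimes(e_\omega\mp\theta e_{2\omega+\delta})=8P_k-2\theta P_{k+1},\]
because the mixed terms cancel and $2\omega+\delta$ runs once through $\Omega_{k+1}$.
\end{proof}

For $x\in H$ and $a\in\mathbb R$ define
\[[x]_k=\max_{\gamma\in\Gamma_k}|\langle x,u_\gamma\rangle|,\qquad \|x\|_a=\Big(\sum_{k=1}^\infty\big(4^{ak}[x]_k\big)^2\Big)^{1/2}.\]
By Lemma \ref{vectors}.(ii), the vector $P_kx$ is the mean of eight orthonormal expansions whose coefficients are bounded by $[x]_k$. Hence $|P_kx|_2\le2^k[x]_k$, and we have
\begin{equation}\label{lower}
[x]_k\le4^{-ak}\|x\|_a,\qquad |P_kx|_2\le4^{(1/2-a)k}\|x\|_a.
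\end{equation}
In particular $\V_a$ is a norm. Let $E_a$ be the completion of $(H,\V_a)$. It is reflexive, since it embeds in an $\ell^2$-sum of finite-dimensional spaces. The projections $P_k$, the functionals $\langle\cdot,h\rangle$ for $h\in H$, and the estimates \eqref{lower} extend to $E_a$ by continuity.

We write $\lesssim$ for inequalities up to a constant that may depend on the exponents and on the operator under consideration, but not on $k$ or on the vectors. If $x\in H_k+H_{k+1}$, then $[x]_l=0$ for $|l-k|>1$, and therefore
\begin{equation}\label{upper}
\|x\|_a\lesssim4^{ak}\max_{|l-k|\le1}[x]_l\lesssim4^{ak}|x|_2,\qquad x\in H_k+H_{k+1}.
\end{equation}
For $a>b$ the identity of $H$ extends to a contraction $J_{a,b}:E_a\to E_b$. The next result is the core of the proof.

\begin{prop}\label{key}
Suppose that $d:=a-b>0$ and let $q,s,t\in[2,\infty)$.
\begin{enumerate}[(i)]
\item If $d>1/q$, then $J_{a,b}\in\QN_q(E_a,E_b)$. In particular, $J_{a,b}$ is compact whenever $a>b$.
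\item If $d<1/s$, then $J_{a,b}\notin\overline{\QN_s(E_a,E_b)+\SK_t(E_a,E_b)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $\rho$ with $b<\rho<a-1/q$, and put $x_\gamma^*=4^{\rho k}\langle\cdot,u_\gamma\rangle\in E_a^*$ for $\gamma\in\Gamma_k$. Then $\sum_\gamma\|x_\gamma^*\|^q\le\sum_k8\cdot4^k4^{(\rho-a)qk}<\infty$ by \eqref{lower}. Since $b<\rho$, we have
\[\|J_{a,b}x\|_b\lesssim\sup_k4^{\rho k}[x]_k\le\Big(\sum_\gamma|x_\gamma^*(x)|^q\Big)^{1/q}\]
for $x\in H$, and by density for $x\in E_a$.
\smallskip

(ii) For $S\in\mathcal L(E_a,E_b)$ consider the averaged traces
\[\tau_k(S)=4^{-k}\sum_{\omega\in\Omega_k}\langle Se_\omega,e_\omega\rangle,\qquad k\in\mathbb N.\]
These are bounded linear functionals with $\tau_k(J_{a,b})=1$. We show in three steps that they converge to a bounded functional which vanishes on $\QN_s$ and on $\SK_t$, and this proves (ii). Applying the linear map $u\otimes v\mapsto\langle Sv,u\rangle$ to Lemma \ref{vectors}.(ii) and dividing by $8\cdot4^k$ gives
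\begin{equation}\label{traces}
\tau_k(S)=\Ave_{\gamma\in\Gamma_k}\langle Sw_\gamma,u_\gamma\rangle,\qquad
\tau_k(S)-\tau_{k+1}(S)=\Ave_{\gamma\in\Gamma_k}\langle Sv_\gamma,u_\gamma\rangle,
\end{equation}
where $\Ave$ denotes the arithmetic mean.
\medskip

\textbf{Step 1.} \emph{Claim.} The sequence $(\tau_k)$ converges in $\mathcal L(E_a,E_b)^*$.
\smallskip

Lemma \ref{vectors}.(i) and \eqref{upper} give $\|v_\gamma\|_a\lesssim4^{(a-1/2)k}$ for $\gamma\in\Gamma_k$. Hence $\|\tau_k-\tau_{k+1}\|\lesssim4^{(d-1/2)k}$ by \eqref{traces} and \eqref{lower}. These bounds are summable, since $d<1/s\le1/2$.
\medskip

\textbf{Step 2.} \emph{Claim.} $\tau_k(S)\to0$ for every $S\in\QN_s(E_a,E_b)$.
\smallskip

Let $(x_j^*)$ be a sequence as in \eqref{QN} for $S$ and the exponent $s$. By \eqref{upper}, the restriction of $x_j^*$ to $(H_k,|\cdot|_2)$ has norm $\lesssim4^{ak}\|x_j^*\|$. Since $s\ge2$ and the $w_\gamma$ form eight orthonormal bases,
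\[\sum_{\gamma\in\Gamma_k}\|Sw_\gamma\|_b^s\le\sum_j\Big(\sum_{\gamma\in\Gamma_k}|x_j^*(w_\gamma)|^2\Big)^{s/2}\lesssim4^{aks}.\]
Now \eqref{traces} and \eqref{lower} yield
\[|\tau_k(S)|\le4^{-bk}\Big(\Ave_{\gamma\in\Gamma_k}\|Sw_\gamma\|_b^s\Big)^{1/s}\lesssim4^{(d-1/s)k}\to0.\]

\textbf{Step 3.} \emph{Claim.} $\tau_k(S)\to0$ for every $S\in\SK_t(E_a,E_b)$.
\smallskip

As $\SK_t$ increases with $t$, we may assume that $d+1/t<1/2$. Let $(y_j)$ be a sequence as in \eqref{SK} for $S$ and the exponent $t$. Let $g=\sum_{\omega\in\Omega_k}\varepsilon_\omega e_\omega$ be a vector of independent random signs, regarded both as an element of $E_a$ and as a functional on $E_b$. Khintchine's inequality, together with \eqref{upper} and \eqref{lower} respectively, gives
\begin{align*}
\E\|g\|_a^t&\lesssim4^{akt}\sum_{|l-k|\le1}\ \sum_{\eta\in\Gamma_l}\E|\langle g,u_\eta\rangle|^t\lesssim4^{(a+1/t)kt},\\
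\E\|S^*g\|^t&\le\sum_j\E|\langle y_j,g\rangle|^t\lesssim\sum_j|P_ky_j|_2^t\lesssim4^{(1/2-b)kt}.
\end{align*}
Since $\tau_k(S)=4^{-k}\E\langle Sg,g\rangle$ and $t\ge2$, H\"older's inequality shows that
\[|\tau_k(S)|\le4^{-k}\big(\E\|g\|_a^t\big)^{1/t}\big(\E\|S^*g\|^t\big)^{1/t}\lesssim4^{(d+1/t-1/2)k}\to0.\qedhere\]
\end{proof}

\section{Closed ideals}\label{section4}

The operators $J_{a,b}$ and $J_{a,b}^*$, where $a>b$ are rational, form a countable family of compact operators. By Facts \ref{facts}.(ii), each of them factors through a closed subspace of $c_0$. From now on $X$ denotes the $c_0$-sum of these subspaces. Thus $X$ is isometric to a closed subspace of $c_0$, and every operator in the family factors through $X$.

\begin{prop}\label{separation}
Suppose that $2\le s<q<\infty$ and $2\le t<\infty$. Then
\[\QN_q(X)\not\subset\overline{\QN_s(X)+\SK_t(X)}\quad\text{and}\quad\SK_q(X)\not\subset\overline{\SK_s(X)+\QN_t(X)}.\]
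\end{prop}

\begin{proof}
Choose rational numbers $a_0>a_1>a_2>a_3$ with $a_1-a_2>1/q$ and $a_0-a_3<1/s$. In the product
\[J_{a_0,a_3}=J_{a_2,a_3}J_{a_1,a_2}J_{a_0,a_1}\]
we factor the outer terms through $X$, as $J_{a_0,a_1}=B_1A_1$ and $J_{a_2,a_3}=B_2A_2$. The operator $T=A_2J_{a_1,a_2}B_1$ lies in $\QN_q(X)$ by Proposition \ref{key}.(i). Since $B_2TA_1=J_{a_0,a_3}$, Proposition \ref{key}.(ii) shows that $T\notin\overline{\QN_s(X)+\SK_t(X)}$.

The spaces $E_a$ are reflexive, so \eqref{duality} and Proposition \ref{key} give $J_{a_1,a_2}^*\in\SK_q$ and $J_{a_0,a_3}^*\notin\overline{\SK_s+\QN_t}$. The same argument, applied to $J_{a_0,a_3}^*=J_{a_0,a_1}^*J_{a_1,a_2}^*J_{a_2,a_3}^*$, proves the second assertion.
\end{proof}

We now obtain \cite[Theorem 5.7]{W}, with a space that does not depend on $p$.

\begin{thm}\label{main}
There is a closed subspace $X\subset c_0$ such that for every $2<p<\infty$ there are decreasing chains $(\I_r)_{r\in\mathbb N}$ and $(\J_r)_{r\in\mathbb N}$ of algebraic ideals of $\mathcal L(X)$ with the following properties.
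\begin{enumerate}[(i)]
\item The uniform closures satisfy
\begin{gather*}
\A(X)\subsetneq\cdots\subsetneq\overline{\I_{r+1}}\subsetneq\overline{\I_r}\subsetneq\cdots\subsetneq\overline{\I_1}\subsetneq\overline{\QN_p(X)}\subsetneq\K(X),\\
\A(X)\subsetneq\cdots\subsetneq\overline{\J_{r+1}}\subsetneq\overline{\J_r}\subsetneq\cdots\subsetneq\overline{\J_1}\subsetneq\overline{\SK_p(X)}\subsetneq\K(X).
\end{gather*}
\item Each of $\overline{\QN_p(X)},\overline{\I_1},\overline{\I_2},\dots$ is incomparable with each of $\overline{\SK_p(X)},\overline{\J_1},\overline{\J_2},\dots$.
\item The closures in the ideal norms satisfy
\begin{gather*}
\overline{\F(X)}^{\V_{\QN_p}}\subsetneq\cdots\subsetneq\overline{\I_{r+1}}^{\V_{\QN_p}}\subsetneq\overline{\I_r}^{\V_{\QN_p}}\subsetneq\cdots\subsetneq\overline{\I_1}^{\V_{\QN_p}}\subsetneq\QN_p(X),\\
\overline{\F(X)}^{\V_{\SK_p}}\subsetneq\cdots\subsetneq\overline{\J_{r+1}}^{\V_{\SK_p}}\subsetneq\overline{\J_r}^{\V_{\SK_p}}\subsetneq\cdots\subsetneq\overline{\J_1}^{\V_{\SK_p}}\subsetneq\SK_p(X).
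\end{gather*}
\end{enumerate}
Consequently, $\QA_X$ has two incomparable countably infinite chains of nilpotent closed ideals, and each of $\QA_X^{\QN_p}$ and $\QA_X^{\SK_p}$ has a countably infinite chain of closed ideals.
\end{thm}

\begin{proof}
Let $X$ be as above, choose numbers $p=p_0>p_1>p_2>\cdots>2$, and put
\[\I_r=\QN_{p_r}(X),\qquad\J_r=\SK_{p_r}(X),\qquad r\ge0.\]
These are decreasing chains of ideals of $\mathcal L(X)$ that contain $\F(X)$. By Proposition \ref{separation},
\[\A(X)\subset\overline{\I_{r+1}}\subsetneq\overline{\I_r}\quad\text{and}\quad\overline{\I_0}\subsetneq\overline{\QN_{p+1}(X)}\subset\K(X),\]
and likewise for the second chain. The same proposition gives $\I_r\not\subset\overline{\J_n}$ and $\J_n\not\subset\overline{\I_r}$ for all $r,n\ge0$. This proves (i) and (ii).

The ideal norms dominate the operator norm, so the uniform closure of each term in (iii) is the corresponding term in (i). Hence the inclusions in (iii) are strict as well. Finally, the closed ideals of a quotient algebra correspond, with their order, to the closed ideals that contain the kernel of the quotient map. The last assertion therefore follows from (i)--(iii) and Lemma \ref{nilpotent}.
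\end{proof}

\section{Concluding remarks}\label{section5}

\begin{remarks}
(i) By Proposition \ref{separation} and Lemma \ref{nilpotent}, the ideals $\overline{\QN_q(X)}/\A(X)$ and $\overline{\SK_q(X)}/\A(X)$ form two incomparable, strictly increasing chains of nilpotent closed ideals of $\QA_X$, indexed by all real $q>2$. Similarly, the exponents $q\in(2,p)$ give chains of the cardinality of the continuum in $\QA_X^{\QN_p}$ and $\QA_X^{\SK_p}$.
\smallskip

(ii) The same space recovers, for all $p>2$ at once, the lower bound for the index of nilpotency in \cite[Theorem 4.4]{W}. Let $n=\lceil p/2\rceil-1$, so that $n/p<1/2$. Choose rational numbers $a_0>\cdots>a_{2n+1}$ with $a_0-a_{2n+1}<1/2$ and $a_{2i-1}-a_{2i}>1/p$ for $1\le i\le n$. Factor $J_{a_{2i},a_{2i+1}}=B_iA_i$ through $X$ for $0\le i\le n$, and put $T_i=A_iJ_{a_{2i-1},a_{2i}}B_{i-1}\in\QN_p(X)$ for $1\le i\le n$. Then $B_nT_n\cdots T_1A_0=J_{a_0,a_{2n+1}}$ is not approximable, by Proposition \ref{key}.(ii) with $s=2$. Hence $T_n\cdots T_1\notin\A(X)$, and the index of $\QA_X^{\QN_p}$ is at least $\lceil p/2\rceil$. The adjoints $J_{a,b}^*$ give the same bound for $\QA_X^{\SK_p}$.
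\end{remarks}

\end{document}
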